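\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Conformal Triangles and Necklace Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evaluation of zig-zag diagrams by conformal triangles is extended to rings
made of different graph building operators. One trace formula gives the
$D$-dimensional zig-zag period with independent conformal indices and, to all
loop orders, the periods of a two-parameter series of primitive graphs of the
4-dimensional $\phi^4$ theory. These are necklaces of $k$ crosses and $l$
bow-ties, with $L=2k+3l-2$ loops. For $k+l\geq5$ we write their periods as
explicit double integrals of hyperlogarithms. We prove that they are rational
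combinations of real parts ($k$ even) or imaginary parts ($k$ odd) of multiple
polylogarithms of weight $2L-3$ at fourth roots of unity. The series contains
the circulants $C_{2k}(1,k-1)$, in particular the eight-loop graph $P_{8,40}$.
\end{abstract}
\maketitle

\section{Introduction}

A vertex graph of the 4-dimensional $\phi^4$ theory without subdivergences
contributes to the $\beta$-function a scheme independent number, its period.
The period depends only on the completed graph, which is obtained by joining
the external legs at a new vertex \cite{Census}. At $L$ loops this is a
4-regular graph with $L+2$ vertices. Let $C_N(a,b)$ be the circulant graph on
$\mathbb{Z}_N$ in which $i$ is joined to $i\pm a$ and $i\pm b$. The completed
zig-zags are the graphs $C_{L+2}(1,2)$. In 1995 D.~Broadhurst and D.~Kreimer
\cite{BrKr} conjectured that their periods are
\be\label{BK}
Z(L)=\frac{4}{L}\binom{2L-2}{L-1}\sum_{m=1}^\infty\frac{(-1)^{(m-1)L}}{m^{2L-3}}\;,
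\ee
and F.~Brown and O.~Schnetz proved this in \cite{BS}. S.~Derkachov, A.~Isaev
and L.~Shumilov \cite{DIS1,DIS2} then diagonalized the operator that builds the
zig-zags. They obtained a spectral representation in $D$ dimensions, with one
free index, from which (\ref{BK}) follows by an elementary integration.

As far as we know, (\ref{BK}) has remained the only explicit all-loop formula
for a series of $\phi^4$ periods, apart from its products. Graphical functions
give a recursive algorithm for many other graphs \cite{GF,BoS}, including
infinite families whose periods are multiple zeta values \cite{GF,HJ}.
E.~Panzer and O.~Schnetz \cite{PS} computed all $\phi^4$ periods up to seven
loops and most of those at eight loops. Among the graphs they reached are some
which need polylogarithms at second or sixth roots of unity. One of the missing
eight-loop graphs is $C_{10}(1,4)$, called $P_{8,40}$ in \cite{Census}. Point
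counts over finite fields suggest that it needs fourth roots of unity
\cite{Fq,PS}. For the series $C_{2k}(1,k-1)$ with $k\geq5$ we know of results on
point counts \cite{Ye,CY} and of numerical estimates \cite{Bal}, but of no
analytical evaluation.

In this paper we obtain three results.

First, the representation of \cite{DIS1} for the zig-zag period is extended
from one index to all $N$ free indices that conformal invariance allows on
$C_N(1,2)$, see (\ref{zig}).

Second, the same trace formula covers a further series of $\phi^4$ graphs. Glue
into a ring, in any order, $k$ crosses $X$ and $l$ bow-ties $B$:
\begin{center}
\unitlength=5mm
\begin{picture}(17,3)(0,-0.5)
\put(0,0.8){$X\;=$}
\put(3.5,0){\line(1,0){2}}\put(3.5,2){\line(1,0){2}}
\put(3.5,0){\line(1,1){2}}\put(3.5,2){\line(1,-1){2}}
\put(2.6,1.9){\footnotesize $x_1$}\put(2.6,-0.1){\footnotesize $x_2$}
\put(5.7,1.9){\footnotesize $y_1$}\put(5.7,-0.1){\footnotesize $y_2$}
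\put(9.5,0.8){$B\;=$}
\put(13,0){\line(1,0){2}}\put(13,2){\line(1,0){2}}
\put(13,0){\line(1,1){2}}\put(13,2){\line(1,-1){2}}
\put(14,1){\circle*{0.35}}
\put(12.1,1.9){\footnotesize $x_1$}\put(12.1,-0.1){\footnotesize $x_2$}
\put(15.2,1.9){\footnotesize $y_1$}\put(15.2,-0.1){\footnotesize $y_2$}
\end{picture}
\end{center}
The diagonals meet in a vertex in $B$, but not in $X$. The resulting necklace
is a completed $\phi^4$ graph with $L=2k+3l-2$. Its period $\Pi_{k,l}$ is given
for all $k+l\geq4$ by (\ref{neck}). For $l=0$ the graph is $C_{2k}(1,k-1)$, and
the counterpart of (\ref{BK}) reads
\be\label{main}
\Pi_{k,0}=\frac{8^{k+1}}{\pi}\sum_{m=1,3,5,\dots}\frac{1}{m^{k-2}}
\int_0^\infty\! d\nu\;\nu^2\Bigl(\frac{m^2}{4}+\nu^2\Bigr)
\Biggl[\;\sum_{j\geq(m+1)/2}\frac{(-1)^{j-(m+1)/2}\,j}{(j^2+\nu^2)^2}\Biggr]^k .
\ee

Third, we determine which numbers occur. Let $\cZ_q$ be the $\mathbb{Q}$-span of
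the convergent sums
$\sum_{0<n_1<\dots<n_d}\prod_j \lambda_j^{n_j}n_j^{-q_j}$ with $\lambda_j^4=1$,
positive integers $q_j$ and $\sum_j q_j=q$. We prove that
\be\label{four}
i^{\,k}\,\Pi_{k,l}\in\cZ_{2L-3}\qquad\text{for all}\quad k+l\geq5\;.
\ee
The proof is constructive and goes through the explicit formula (\ref{double}).
In particular, $P_{8,40}=\Pi_{5,0}$ is given by (\ref{P840}) and is a rational
combination of imaginary parts of multiple polylogarithms of weight 13 at
fourth roots of unity.

Our starting point is the method of \cite{DIS1}, which rests on the operator
formalism of \cite{Isa}, on conformal harmonic analysis \cite{Dob} and on its
use in the fishnet theory \cite{GKK}. The cross $X$ is the two-magnon kernel of
N.~Gromov, V.~Kazakov and G.~Korchemsky, and its eigenvalue is theirs
\cite{GKK}. We rederive it together with the eigenvalue of $B$, for which we
use a two-loop identity of N.~Ussyukina and A.~Davydychev \cite{UD}. Traces of
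conformal kernels have been expanded in partial waves before, for example for
the free energy of tensor models \cite{BGHL}. The last step uses the standard
integration of hyperlogarithms \cite{Gon,Pan}.

\section{Operator formalism}

Let $D\geq3$ be an integer. We write
\[
h=\frac D2\,,\qquad [dx]=\frac{d^Dx}{\pi^h}\,,\qquad x_{ij}=x_i-x_j\,,\qquad
A_n(b)=\frac{\Gamma(h-b+n)}{\Gamma(b)}\,,\qquad A=A_0\,.
\]
A line with index $b$ stands for $|x_{ij}|^{-2b}$. If the indices at every
vertex of a graph add up to $D$, the product $F$ of its lines is conformally
covariant with dimension $D$ in each point. For any function with this
covariance we put
\be\label{per}
\Per F=\bigl(|x_{12}||x_{23}||x_{31}|\bigr)^D\int\prod_{v\neq1,2,3}[dx_v]\;F\;.
\ee
This is the integral of $F$ modulo the conformal group. If $F$ is nonnegative
or absolutely integrable, it depends neither on the choice of the three fixed
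vertices nor on their positions. For a completed $\phi^4$ graph it is the usual
period \cite{Census}.

Operators act on functions of a pair ${\bf x}=(x_1,x_2)$ by
$(Kf)({\bf x})=\int[dy_1][dy_2]\,K({\bf x};{\bf y})f({\bf y})$, and $\cP$
permutes the two points. Closing a product $K$ of graph building operators into
a ring gives a graph, whose period we denote by $\Per K$.

For $0\leq\delta,\delta'<h$ with $\delta+\delta'>0$ define
\be\label{Q}
(Q_{\delta'\delta}f)(x_2,x_3)=\int[dx_1]\,
\frac{f(x_1,x_2)}{|x_{12}|^{\delta'}\,|x_{13}|^{2b}\,|x_{23}|^{\delta}}\;,
\qquad b=h-\frac{\delta+\delta'}{2}\;.
\ee
This operator maps functions with dimensions $(h+\frac\delta2,h-\frac\delta2)$
to functions with dimensions $(h+\frac{\delta'}2,h-\frac{\delta'}2)$. For
$\delta=\delta'=\beta$ it is the operator $\hat Q^{(\beta)}_{12}$ of
\cite{DIS1}, up to the factor $\pi^h$ and conjugation by $|x_{12}|^\beta$. The
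ring $Q_{\delta_N\delta_{N-1}}\cdots Q_{\delta_2\delta_1}Q_{\delta_1\delta_N}$,
$N\geq5$, is the graph $C_N(1,2)$ with indices
\be\label{ind}
a_i=\frac{\delta_{i-1}+\delta_{i+1}}{2}\ \text{ on the line }(i,i+1)\,,\qquad
b_i=h-\frac{\delta_{i-1}+\delta_i}{2}\ \text{ on the line }(i-1,i+1)\,.
\ee
Every conformal choice of indices on this graph has the form (\ref{ind}) for
some $\delta_i$. Indeed, the graph is connected and contains a triangle, so the
$N$ vertex conditions on its $2N$ indices are independent, and the affine map
$\delta\mapsto(a,b)$ is injective.

It is convenient to work with $\delta=0$, where the conformal group acts
unitarily on $L^2(\mathbb{R}^{2D})$. For $0<\delta,\delta'<h$ the star-triangle
relation, applied to the star with indices $h-\frac\delta2$, $h-b$,
$h-\frac{\delta'}2$, gives
\be\label{str}
Q_{\delta'0}\,\cP\,Q_{0\delta}
=\frac{A(h-\frac\delta2)\,A(h-\frac{\delta'}2)}{A(b)}\;Q_{\delta'\delta}\;.
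\ee
So, up to a constant, a zig-zag is a ring of permutations $\cP$ and operators
$H_\delta=Q_{0\delta}Q_{\delta0}$, with kernels
\be\label{H}
H_\delta({\bf x};{\bf y})=
\frac{1}{|x_{12}|^\delta\,|x_1-y_1|^{D-\delta}\,|x_2-y_2|^{D-\delta}\,|y_{12}|^\delta}\;.
\ee
For $D=4$ the cross and the bow-tie act on the same space:
\begin{align}
X({\bf x};{\bf y})&=\frac{1}{|x_1-y_1|^2|x_2-y_2|^2|x_1-y_2|^2|x_2-y_1|^2}\;,\label{X}\\
B({\bf x};{\bf y})&=\frac{1}{|x_1-y_1|^2|x_2-y_2|^2}
\int\frac{[dv]}{|v-x_1|^2|v-x_2|^2|v-y_1|^2|v-y_2|^2}\;.\label{B}
\end{align}
The kernels (\ref{H})--(\ref{B}) are positive, symmetric and conformally
covariant with dimension $h$ in each point.

\section{Eigenfunctions and eigenvalues of the graph building operators. Completeness}

Let $e$ be the unit vector along $x_{01}/|x_{01}|^2-x_{02}/|x_{02}|^2$, and let
$e^{(n)}$ be the traceless part of $e^{\otimes n}$, scaled to unit norm. For
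$n=0,1,2,\dots$ and $\nu\in\mathbb{R}$ the conformal triangles are
\be\label{Psi}
\Psi^\delta_{n,\nu}({\bf x};x_0)=
\frac{e^{(n)}}{|x_{12}|^{h-2i\nu}\,|x_{10}|^{h+2i\nu+\delta}\,|x_{20}|^{h+2i\nu-\delta}}\;.
\ee
We omit the superscript when $\delta=0$. Since
$|\Psi^\delta_{n,\nu}|=\Psi^\delta_{0,0}$, the action of a positive kernel on a
triangle converges absolutely if it converges for $n=\nu=0$. The kernel of the
unit operator in $L^2(\mathbb{R}^{2D})$ has the known expansion \cite{Dob,GKK}
\be\label{compl}
1({\bf x};{\bf y})=\sum_{n=0}^\infty\int_0^\infty\! d\nu\;\mu_n(\nu)\int[dx_0]\;
\Psi_{n,\nu}({\bf x};x_0)\cdot\overline{\Psi_{n,\nu}({\bf y};x_0)}\;,
\ee
where the dot contracts the tensor indices and
\be\label{mu}
\mu_n(\nu)=\frac{\Gamma(h-1)}{2\pi\,\Gamma(D-2)}\,
\frac{(n+h-1)\,\Gamma(n+D-2)}{n!}\,\bigl((n+h-1)^2+4\nu^2\bigr)
\left|\frac{\Gamma(h-1+2i\nu)}{\Gamma(2i\nu)}\right|^2 .
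\ee
This is the case $\beta=0$ of the completeness relation in \cite{DIS1},
rewritten for unit tensors and the measure $[dx]$.

By covariance, the action of our operators on (\ref{Psi}) can be computed at
$x_0=\infty$. There, up to a fixed reflection, the triangle becomes
$(x_{12}/|x_{12}|)^{(n)}\,|x_{12}|^{2i\nu-h}$. For a homogeneous harmonic
polynomial $Y_n$ of degree $n$ one has the chain rule (see e.g.\ \cite{DIS2})
\[
\int[dx]\,\frac{Y_n(x)}{|y-x|^{2b}\,|x|^{2c}}=
\frac{A(b)A_n(c)}{A_n(b+c-h)}\;\frac{Y_n(y)}{|y|^{2(b+c-h)}}\;.
\]
We put $\kappa=\frac12(h+n)$ and apply it to (\ref{Q}) with
$c=\kappa-i\nu+\frac{\delta'}2$. The result is
\be\label{QPsi}
Q_{\delta'\delta}\Psi^\delta_{n,\nu}=
(-1)^nA(b)\,\gamma_\delta(-\nu)\,\gamma_{\delta'}(\nu)\,\Psi^{\delta'}_{n,\nu}\;,\qquad
\gamma_\delta(\nu)=\frac{\Gamma(\kappa+i\nu-\frac\delta2)}{\Gamma(\kappa-i\nu+\frac\delta2)}\;.
\ee
The inequalities stated before (\ref{Q}) ensure convergence. Thus
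$\Psi_{n,\nu}$ is an eigenfunction of $\cP$ with eigenvalue $(-1)^n$, and of
$H_\delta$ with eigenvalue $A(h-\frac\delta2)^2\,t_\delta$, where
\be\label{t}
t_\delta(n,\nu)=\frac{\Gamma(\kappa-\frac\delta2+i\nu)\,\Gamma(\kappa-\frac\delta2-i\nu)}
{\Gamma(\kappa+\frac\delta2+i\nu)\,\Gamma(\kappa+\frac\delta2-i\nu)}\;.
\ee

In the rest of this section $D=4$, and we use the variables
\be\label{var}
m=n+1\,,\quad \eta=2i\nu\,,\quad z=\frac{m+1+\eta}{2}\,,\quad w=\frac{m+1-\eta}{2}\,;
\qquad \mu_n(\nu)=\frac{m^2\eta^2(\eta^2-m^2)}{2\pi}\;.
\ee
With $\psi=\Gamma'/\Gamma$, introduce the four functions
\be\label{gSTR}
\begin{gathered}
S(z)=\psi(z)-\psi(1)\,,\qquad g(z)=\sum_{r\geq0}\frac{(-1)^r}{(z+r)^2}\,,\qquad
T(z)=\sum_{r\geq0}\frac{1}{(z+r)^3}\,,\\
R(z)=\sum_{r\geq0}\Bigl(\frac{\psi'(r+1)}{(z+r)^2}-\frac{S(r+1)}{(z+r)^3}\Bigr)\,.
\end{gathered}
\ee
We claim that the eigenvalues of $X$ and $B$ on $\Psi_{n,\nu}$ are
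\begin{align}
E_X&=\frac{1-(-1)^m}{2}\;\frac{4\,\Phi_X}{m\eta}\;,& \Phi_X&=g(w)-g(z)\;,\label{EX}\\
E_B&=\frac{4\,\Phi_B}{m\eta}\;,& \Phi_B&=R(w)-R(z)+S(z)T(w)-S(w)T(z)\;.\label{EB}
\end{align}

At $x_0=\infty$ the triangle is translation invariant, so we first integrate
the kernel $K$ with $[dy_1]$ at fixed $\xi=x_{12}$ and $\omega=y_{12}$. Call the
result $\bar K$. Let $|\omega|/|\xi|=\exp u$, and let $\theta$ be the angle
between $\xi$ and $\omega$. Averaging a spherical harmonic of degree $n$ at
fixed $\theta$ multiplies it by $\sin m\theta/(m\sin\theta)$. Hence
\be\label{EK}
E_K=\frac{4}{\pi m}\int_{-\infty}^\infty\! du\,\exp(\eta u)\int_0^\pi\! d\theta\,
\sin\theta\,\sin m\theta\;|\xi|^2|\omega|^2\,\bar K\;.
\ee
The Gegenbauer expansion of the one-loop three-point integral is
\[
C(\xi,\omega)=\int\frac{[dv]}{|v|^2|v-\xi|^2|v-\omega|^2}
=\frac{2\,\cD(u,\theta)}{|\xi||\omega|\sin\theta}\;,
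\]
\[
\cD(u,\theta)=\sum_{j\geq1}d_j(u)\sin j\theta\;,\qquad
d_j(u)=\frac{1+j|u|}{j^2}\,\exp(-j|u|)\;.
\]
The function $\bar X$ is the one-loop four-point integral with the coplanar
external points $x_1,x_2,x_1+\omega,x_2+\omega$. If their plane is identified
with $\mathbb{C}$, their cross-ratio is $(\xi/\omega)^2$, and sending one of
them to infinity gives $\bar X=|\omega|^{-4}\,C(1,(\xi/\omega)^2)$.

In $\bar B$ put $k_1=x_1-v$, $k_2=v-y_1$, $k_3=y_1-x_1$, so that
$k_1+k_2+k_3=0$. The six lines become
$\prod_{i=1}^3|k_i|^{-2}|k_i+p_i|^{-2}$ with
$(p_1,p_2,p_3)=(-\xi,\omega,\xi-\omega)$. This is the two-loop non-planar
vertex integral, which equals the square of the one-loop vertex $C(\xi,\omega)$
by eq.~(23) of \cite{UD}. Therefore
\be\label{bar}
|\xi|^2|\omega|^2\bar X=\frac{2\,\cD(2u,2\theta)}{\sin2\theta}\;,\qquad
|\xi|^2|\omega|^2\bar B=\frac{4\,\cD(u,\theta)^2}{\sin^2\theta}\;.
\ee
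For $u\neq0$ these series can be integrated over $\theta$ term by term. The
series that remain are absolutely integrable in $u$.

For $X$ we use
$\sin2j\theta/\cos\theta=2\sum_{r=1}^j(-1)^{j-r}\sin(2r-1)\theta$ and
$\int du\,\exp(\eta u)\,d_j(2u)=2j/(j^2+\nu^2)^2$. Then (\ref{EK}) vanishes for
even $m$, and for odd $m$ it gives
\be\label{EX2}
E_X=\frac8m\sum_{j\geq(m+1)/2}\frac{(-1)^{j-(m+1)/2}\,j}{(j^2+\nu^2)^2}\;.
\ee
This is (\ref{EX}), because $(j-i\nu)^{-2}-(j+i\nu)^{-2}=2\eta j/(j^2+\nu^2)^2$.

For $B$ we need
$\int_0^\pi d\theta\,\sin m\theta\sin j\theta\sin j'\theta/\sin\theta$. It
equals $\pi/2$ if $J:=j+j'=m+1+2r$ with an integer $r\geq0$ and
$r+1\leq j\leq r+m$, and it vanishes otherwise. Further,
\[
\int du\,\exp(\eta u)\,d_j(u)\,d_{j'}(u)=\frac{4J^3}{(jj')^2(J^2-\eta^2)^2}
+\frac{4J(J^2+3\eta^2)}{jj'\,(J^2-\eta^2)^3}\;.
\]
Put $\Delta_a=\sum_{j=r+1}^{r+m}j^{-a}$. At fixed $r$ we have
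$\sum_j(jj')^{-1}=2\Delta_1/J$ and
$\sum_j(jj')^{-2}=2\Delta_2/J^2+4\Delta_1/J^3$, so that
\begin{align}
E_B&=\frac{64}{m}\sum_{r\geq0}\Bigl(\frac{J\,\Delta_2}{(J^2-\eta^2)^2}
+\frac{(3J^2+\eta^2)\,\Delta_1}{(J^2-\eta^2)^3}\Bigr)\label{EB2}\\
&=\frac{4}{m\eta}\sum_{r\geq0}\Bigl[\Delta_2\Bigl(\frac1{(w+r)^2}-\frac1{(z+r)^2}\Bigr)
+\Delta_1\Bigl(\frac1{(w+r)^3}-\frac1{(z+r)^3}\Bigr)\Bigr]\,.\nonumber
\end{align}
Now substitute $\Delta_2=\psi'(r+1)-\psi'(z+w+r)$ and
$\Delta_1=S(z+w+r)-S(r+1)$. The terms with argument $r+1$ give $R(w)-R(z)$. The
other terms give $S(z)T(w)-S(w)T(z)$, as one sees by summing the identity
\[
\Bigl(\frac1\alpha-\frac1{\alpha+\alpha'}\Bigr)\frac1{\alpha'^{\,3}}
-\Bigl(\frac1{\alpha'}-\frac1{\alpha+\alpha'}\Bigr)\frac1{\alpha^3}
=\frac1{(\alpha+\alpha')^2}\Bigl(\frac1{\alpha'^{\,2}}-\frac1{\alpha^2}\Bigr)
\]
over $\alpha=z+r$, $\alpha'=w+r'$ with $r,r'\geq0$. This proves (\ref{EB}). The
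separation of $z$ from $w$ in $\Phi_X$ and $\Phi_B$ is the key to
Section~\ref{sec:poly}.

As a check, take $n=\nu=0$. The triangle at $x_0=\infty$ is then an ordinary
propagator, and the two eigenvalues must be the periods of the wheels with
three and four spokes. Indeed, (\ref{EX2}) and (\ref{EB2}) give $6\zeta_3$ and
$20\zeta_5$.

Finally, with $\rho=n+1+|\nu|$ we have the bound
\be\label{bound}
|E_X|+|E_B|\leq \text{const}\;\frac{1+\ln m}{m\,\rho^3}\;.
\ee
For (\ref{EX2}), an alternating sum of a unimodal sequence is at most twice its
largest term. For (\ref{EB2}) use $\sum_r\Delta_2\leq2+\ln m$,
$\Delta_1\leq1+\ln m$ and $\sum_r(J^2+4\nu^2)^{-2}=O(\rho^{-3})$.

\section{Periods of zig-zag and necklace diagrams}

Let $K=K'K''$, where $K'$ is a product of operators $H_\delta,\cP,X,B$ and
$K''$ is one of $H_\delta,X,B$. Here $X$ and $B$ occur only for $D=4$. Let $E'$
and $E''$ be the eigenvalues of $K'$ and $K''$ on $\Psi_{n,\nu}$.
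{\it If $\sum_n\int_0^\infty d\nu\,\mu_n|E'|<\infty$, then the period of the
ring $K$ is finite and}
\be\label{trace}
\Per K=\sum_{n=0}^\infty\int_0^\infty\! d\nu\;\mu_n(\nu)\,E'(n,\nu)\,E''(n,\nu)\;.
\ee

To prove this, note that $H_\delta$, $X$ and $B$ have positive symmetric
kernels and the positive eigenfunction $\Psi_{0,0}$. By the Schur test they are
bounded in $L^2$. Their symmetry and Fubini's theorem give
$\langle\Psi_{n,\nu},K'f\rangle=E'\langle\Psi_{n,\nu},f\rangle$ for test
functions $f$. So (\ref{compl}) implies that, almost everywhere,
\be\label{Kp}
K'({\bf x};{\bf y})=\sum_n\int_0^\infty\! d\nu\;\mu_n\,E'\int[dx_0]\;
\Psi_{n,\nu}({\bf x};x_0)\cdot\overline{\Psi_{n,\nu}({\bf y};x_0)}\;.
\ee
The right-hand side converges absolutely because $|\Psi_{n,\nu}|=\Psi_{0,0}$.
We insert (\ref{Kp}) into
$\Per K=\Per\bigl[K'({\bf x};{\bf y})K''({\bf y};{\bf x})\bigr]$. For each
$(n,\nu)$ we meet the period of the function
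\[
K''({\bf y};{\bf x})\;\Psi_{n,\nu}({\bf x};x_0)\cdot\overline{\Psi_{n,\nu}({\bf y};x_0)}\;,
\]
which has dimension $D$ in each of its five points. Choose $y_1,y_2,x_0$ as the
fixed points in (\ref{per}). The integral over ${\bf x}$ gives
$E''|\Psi_{n,\nu}({\bf y};x_0)|^2$, and $|\Psi_{n,\nu}|^2$ cancels the
prefactor in (\ref{per}). So this period equals $E''(n,\nu)$. The same
computation for $n=\nu=0$ bounds the integral of the absolute value of the
whole expression by $E''(0,0)\sum_n\int d\nu\,\mu_n|E'|$. This justifies every
change of the order of integration and proves (\ref{trace}).

We apply (\ref{trace}) first to the zig-zags. {\it Let $N\geq5$, and let the
real numbers $\delta_i<h$ satisfy $\sum_i\delta_i>D$. Whenever the period of
$C_N(1,2)$ with indices (\ref{ind}) converges, it equals}
\be\label{zig}
Z_N(\delta_1,\dots,\delta_N)=\prod_{i=1}^NA(b_i)\;\sum_{n=0}^\infty(-1)^{nN}
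\int_0^\infty\! d\nu\;\mu_n(\nu)\prod_{i=1}^Nt_{\delta_i}(n,\nu)\;.
\ee
Stirling's formula gives $\mu_n=O(\rho^{2D-2})$ and
$t_\delta=O(\rho^{-2\delta})$, so the right-hand side converges absolutely.
Suppose first that all $\delta_i>0$ and $\sum_i\delta_i>3h$. By (\ref{str}) the
period is $\prod_iA(b_i)A(h-\frac{\delta_i}2)^{-2}$ times the period of
$\prod_i(\cP H_{\delta_i})$. The spectral integral stays convergent when one
factor $H_{\delta_i}$ is removed, so (\ref{trace}) applies and gives
(\ref{zig}). In general, join $\delta$ by a segment to a point of this open
region. On the segment the Feynman integrand is bounded by the sum of its
values at the two ends. Hence both sides of (\ref{zig}) are analytic inside the
segment and continuous up to its ends, and they agree on all of it.

For $\delta_i=\beta$, (\ref{zig}) is the formula of \cite{DIS1} for the
two-point diagram with $M=N-3$ loops. For $D=4$, $\beta=1$ one has
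$t_1=4/(m^2+4\nu^2)$, and the integral over $\nu$ gives (\ref{BK}). Formula
(\ref{zig}) also shows that $Z_N/\prod_iA(b_i)$ is invariant under all $N!$
permutations of the $\delta_i$.

Now let $D=4$, and consider a necklace of $p=k+l\geq4$ blocks. Since
$\mu_n=O(m^2\rho^4)$, the bound (\ref{bound}) shows that three factors $E_X$ or
$E_B$ already make the spectral integral converge absolutely. So (\ref{trace})
proves that {\it the necklace has a finite period, equal to}
\be\label{neck}
\Pi_{k,l}=\frac8\pi\sum_{m=1}^\infty\epsilon_m\int_0^\infty\! d\nu\;
m^2\nu^2\Bigl(\frac{m^2}4+\nu^2\Bigr)\Bigl(\frac{4}{m\eta}\Bigr)^{p}\,
\Phi_X^k\,\Phi_B^l\;.
\ee
For $k>0$ we set $\epsilon_m=\frac12(1-(-1)^m)$. For $k=0$ the ring can be
closed without or with a permutation $\cP$, and then $\epsilon_m=1$ or
$\epsilon_m=(-1)^{m-1}$. These two graphs are the line graphs of a prism and of
a M\"obius ladder, and everything below holds for both. The order of the blocks
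does not enter (\ref{neck}), in agreement with the twist identity of
\cite{Census}. For $l=0$, (\ref{neck}) and (\ref{EX2}) give (\ref{main}).

The behavior at high orders also follows. The triangle inequality in the
eigenvalue equation gives $|E_X|<6\zeta_3$ unless $n=\nu=0$, and $E_X$ tends to
zero at infinity. For $n=0$ we have
$E_X=6\zeta_3-15\zeta_5\nu^2+O(\nu^4)$. Laplace's method then yields
\be\label{asym}
\Pi_{k,0}\sim\frac{(6\zeta_3)^k}{2\sqrt\pi}
\Bigl(\frac{2\zeta_3}{5\zeta_5\,k}\Bigr)^{3/2}\,,\qquad k\to\infty\;.
\ee

\section{Necklace periods and polylogarithms at fourth roots of unity}\label{sec:poly}

From now on $p=k+l\geq5$. Let $\Sigma=\{0,\pm1,\pm i\}$, and define the
hyperlogarithms on $0<s<1$ by
\[
G(a_1,\dots,a_q;s)=\int_0^s\frac{dt}{t-a_1}\,G(a_2,\dots,a_q;t)\;,\qquad
G(\underbrace{0,\dots,0}_q;s)=\frac{\ln^qs}{q!}\;.
\]
The space $\cZ_q$ is spanned by the convergent values $G(a_1,\dots,a_q;1)$ with
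$a_j\in\Sigma$, and $\cZ_0=\mathbb{Q}$. Let $\cL_q$ be the $\mathbb{Q}$-span of
the functions $c\,G(a_1,\dots,a_r;s)$ with $a_j\in\Sigma$ and $c\in\cZ_{q-r}$.
We use three standard facts \cite{Gon,Pan}.
\begin{itemize}
\item[(a)] Products of hyperlogarithms are given by shuffles, so
$\cL_q\cL_{q'}\subset\cL_{q+q'}$.
\item[(b)] For $F\in\cL_q$ and $a\in\Sigma$, the function $F(s)/(s-a)$ has a
primitive in $\cL_{q+1}$.
\item[(c)] Near $s=1$, any $F\in\cL_q$ is a polynomial in $\ln(1-s)$ with
constant term in $\cZ_q$, plus a remainder that is $O(1-s)$ up to powers of
logarithms. The analogous statement holds near $s=0$. In particular, a finite
limit of $F$ at an endpoint lies in $\cZ_q$.
\end{itemize}

We begin with integral representations of the monomials
$\varphi=S^ag^jT^bR^c$. Define the weight $|\varphi|=a+2j+3b+4c$ and the sign
$\sigma_\varphi=(-1)^j$. Call $\varphi$ {\it decaying} if $j+b+c>0$. By
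(\ref{gSTR}), a decaying monomial is $O(|z|^{-2})$ up to logarithms in the
half-plane ${\rm Re}\,z\geq\frac12$. The four functions obey
\be\label{shift}
\begin{gathered}
S(z)=S(z+1)-\frac1z\,,\qquad g(z)=-g(z+1)+\frac1{z^2}\,,\qquad
T(z)=T(z+1)+\frac1{z^3}\,,\\
R(z)=R(z+1)+\frac{S(z+1)}{z^3}+\frac{T(z+1)}{z}\,.
\end{gathered}
\ee
The last relation follows by partial fractions from
\[
R(z)-R(z+1)=\frac{\zeta_2}{z^2}-\sum_{r\geq1}\Bigl(\frac1{r^2(z+r)^2}+\frac1{r(z+r)^3}\Bigr)\,.
\]
Multiplying out (\ref{shift}), we get for every monomial $\varphi\neq1$ a
finite expansion with integer coefficients,
\be\label{diff}
\varphi(z)-\sigma_\varphi\,\varphi(z+1)=\sum_{r\geq1}\;\sum_{|\chi|=|\varphi|-r}
c^\varphi_{\chi}\;\frac{\chi(z+1)}{z^r}\;.
\ee
Put $(IF)(s)=\int_s^1F(t)\,dt/t$, and define by induction on the weight
\be\label{rec}
F_\varphi=\sum_{r\geq1}\;\sum_{|\chi|=|\varphi|-r}c^\varphi_\chi\,2^r\,I^{r-1}U_\chi\;,
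\qquad f_\varphi(s)=\frac{F_\varphi(s)}{1-\sigma_\varphi s^2}\;.
\ee
The functions $U_\chi$, together with linear functionals
$\langle\chi,\cdot\,\rangle$ needed below, are
\be\label{cases}
\begin{array}{lll}
\chi=1: & U_\chi=1\,, & \langle\chi,V\rangle=V(1)\,;\\[4pt]
\chi\text{ decaying}: & U_\chi=\int_s^1t\,f_\chi(t)\,dt\,, &
\langle\chi,V\rangle=\int_0^1f_\chi(s)\,V(s)\,ds\,;\\[4pt]
\chi=S^a,\ a\geq1:\quad & U_\chi=-\int_0^st\,f_\chi(t)\,dt\,,\quad &
\langle\chi,V\rangle=\int_0^1f_\chi(s)\bigl(V(s)-s\,V(1)\bigr)ds\,.
\end{array}
\ee
For example, $f_S=-2/(1-s^2)$ and $f_g=-4\ln s/(1+s^2)$. We claim that
$F_\varphi\in\cL_{|\varphi|-1}$, that for decaying $\varphi$ the function
$f_\varphi$ has at most logarithmic singularities at the endpoints, and that
\be\label{mellin}
\varphi(z)=\langle\varphi,\,s^{2z-1}\rangle\;,\qquad {\rm Re}\,z\geq\tfrac12\;.
\ee

Assume this for all smaller weights. The function $t/(1\pm t^2)$ is a rational
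combination of $1/(t-a)$, $a\in\Sigma$. So (b) and (c) give
$U_\chi\in\cL_{|\chi|}$ and $F_\varphi\in\cL_{|\varphi|-1}$. In each of the
three cases in (\ref{cases}), Fubini's theorem gives
$\chi(z+1)/z=2\int_0^1s^{2z-1}U_\chi\,ds$. Each further application of $2I$
divides such an integral by $z$. Hence (\ref{diff}) becomes
\be\label{diff2}
\varphi(z)-\sigma_\varphi\,\varphi(z+1)=\int_0^1s^{2z-1}F_\varphi(s)\,ds\;.
\ee
Let $\varphi$ be decaying. A nonzero polynomial in $\ln(1-s)$ in the expansion
(c) of $F_\varphi$ would make (\ref{diff2}) at least of order $1/z$ for
$z\to+\infty$, which is impossible. So $F_\varphi=O(1-s)$ up to logarithms, as
claimed. Summing (\ref{diff2}) at the points $z+r$, $r\geq0$, with the signs
$\sigma_\varphi^r$ gives (\ref{mellin}). For $\varphi=S^a$ we sum instead the
difference of (\ref{diff2}) at $z+r$ and at $1+r$, and use $S(1)=0$ and
$S(z+r)^a-S(1+r)^a\to0$. This completes the induction.

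Next we carry out the sum and the integral in (\ref{neck}). Since $\Phi_X$ and
$\Phi_B$ vanish at $\eta=0$, the integrand is holomorphic for
$|{\rm Re}\,\eta|\leq\frac12$. It is even in $\eta$ and decays at infinity, so
by (\ref{var})
\be\label{contour}
\Pi_{k,l}=4^{p-1}\sum_{m\geq1}\epsilon_m\int_{\frac12-i\infty}^{\frac12+i\infty}
\frac{d\eta}{2\pi i}\;\Phi_X^k\Phi_B^l\,
\Bigl(\frac1{m^{p-2}\eta^{p-4}}-\frac1{m^{p-4}\eta^{p-2}}\Bigr)\,.
\ee
All four exponents are positive. This is where $p\geq5$ is used. By (\ref{EX})
and (\ref{EB}),
\be\label{expand}
\Phi_X^k\Phi_B^l=\sum_{\varphi,\chi}N_{\varphi\chi}\,\varphi(z)\,\chi(w)\;,\qquad
N_{\varphi\chi}\in\mathbb{Z}\;.
\ee
In every term $|\varphi|+|\chi|=2k+4l$, the total degree in $g$ is $k$, and at
least one of $\varphi,\chi$ is decaying. The last property makes
(\ref{contour}) absolutely convergent term by term. Now insert (\ref{mellin}),
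note that $s^{2z-1}t^{2w-1}=(st)^m(s/t)^\eta$, and use
\be\label{perron}
\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\eta}{2\pi i}\,\frac{(s/t)^\eta}{\eta^q}=
\begin{cases}\ln^{q-1}(s/t)/(q-1)!\,,&s>t\,,\\ 0\,,&s<t\,,\end{cases}\qquad q\geq1\,.
\ee
With $\ell_a(x)=\sum_{m\geq1}\epsilon_mx^m/m^a$ we arrive at the explicit formula
\be\label{double}
\begin{gathered}
\Pi_{k,l}=4^{p-1}\sum_{\varphi}\sum_{\chi\neq1}N_{\varphi\chi}\,\langle\varphi,V_\chi\rangle\;,
\qquad V_\chi(s)=\int_0^sf_\chi(t)\,W(s,t)\,dt\;,\\
W(s,t)=\ell_{p-2}(st)\,\frac{\ln^{p-5}(s/t)}{(p-5)!}
-\ell_{p-4}(st)\,\frac{\ln^{p-3}(s/t)}{(p-3)!}\;.
\end{gathered}
\ee

Let us justify the interchanges. If neither monomial is a positive power of
$S$, both functionals are finite measures and at least one has a density. The
diagonal $s=t$ then has measure zero. The symmetric truncations of
(\ref{perron}) are uniformly $O(\sqrt{s/t}\,)$, and the sum over $m$ is bounded
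by $-\ln(1-st)$, so dominated convergence applies. If one monomial is $S^a$,
$a\geq1$, cut its integral in (\ref{cases}) at $1-\varepsilon$. This gives a
finite measure with an atom at $1$. Its transform is bounded by a power of
$\ln(2+|z|)$ uniformly in $\varepsilon$, and the other monomial is decaying, so
we may let $\varepsilon\to0$ in (\ref{contour}). For $\varphi=S^a$ the limit is
the integral $\langle\varphi,V_\chi\rangle$. For $\chi=S^a$ the atom at $t=1$
drops out by (\ref{perron}). The rest converges by dominated convergence,
because $\int_0^s|f_\chi W|\,dt$ grows only logarithmically as $s\to1$. The
terms with $\chi=1$ vanish for the same reason as the atom.

It remains to identify the numbers in (\ref{double}). The function $\ell_a(st)$
is a rational combination of ${\rm Li}_a(\pm st)=-G(0,\dots,0,\pm1/s;t)$, so
$W$ has weight $2p-7$. The denominators in (\ref{rec}) give
\be\label{pf}
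\frac1{1-s^2}=\frac12\Bigl(\frac1{s+1}-\frac1{s-1}\Bigr)\,,\qquad
\frac i{1+s^2}=\frac12\Bigl(\frac1{s-i}-\frac1{s+i}\Bigr)\,.
\ee
Let $j$ and $k-j$ be the degrees of $\varphi$ and $\chi$ in $g$. Shuffling in
$t$, we write $i^{k-j}V_\chi$ as a combination of functions
$G(a_1,\dots,a_q;s)$ with letters in $\Sigma\cup\{\pm1/s\}$. The coefficients
are powers of $\ln s$ times elements of the spaces $\cZ_r$, and the total
weight is $|\chi|+2p-7$.

Each such function $G(a_1,\dots,a_q;s)$ belongs to $\cL_q$. We show this by
induction on $q$. Shuffles with $\ln s$ remove trailing zeros, so we may assume
$a_q\neq0$. Then $G\to0$ as $s\to0$, since all nonzero letters have modulus at
least one. With $a_0=s$ and $a_{q+1}=0$, the total differential is \cite{Gon}
\[
dG(a_1,\dots,a_q;a_0)=\sum_{r=1}^qG(a_1,\dots,\widehat{a_r},\dots,a_q;a_0)\,
\bigl[d\ln(a_{r-1}-a_r)-d\ln(a_{r+1}-a_r)\bigr]\,,
\]
where identically vanishing differences are omitted. Up to constant factors and
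powers of $s$, the nonconstant differences are $s-a$ with $a^4=1$, and
$s^2\pm1$. All their zeros lie in $\Sigma$. So the brackets are integer
combinations of $ds/(s-a)$, $a\in\Sigma$, and (b), (c) give $G\in\cL_q$.

Thus $i^{k-j}V_\chi\in\cL_{|\chi|+2p-7}$. By (\ref{pf}) and (a)--(c), the last
integration gives
$i^k\langle\varphi,V_\chi\rangle\in\cZ_{|\varphi|+|\chi|+2p-7}$. The weight is
$4k+6l-7=2L-3$ in every term, and (\ref{four}) is proved.

For the circulants $C_{2k}(1,k-1)$ only the monomials $g^j$ occur. Writing
$f_j=f_{g^j}$, we reduce (\ref{rec}) to
\be\label{fj}
f_j(s)=\frac{1}{1-(-1)^js^2}\sum_{r=1}^j(-1)^{j-r}\binom jr4^r\,(I^{2r-1}U_{j-r})(s)\,,
\qquad U_0=1\,,\quad U_j=\int_s^1t\,f_j(t)\,dt\,.
\ee
For $k=5$, formula (\ref{double}) gives the eight-loop period
\be\label{P840}
\begin{gathered}
P_{8,40}=256\Biggl[\int_0^1f_5(t)\,W(1,t)\,dt+\sum_{j=1}^4(-1)^j\binom5j
\iint\limits_{0<t<s<1}f_j(s)\,f_{5-j}(t)\,W(s,t)\,ds\,dt\Biggr]\,,\\
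W(s,t)=\frac{{\rm Li}_3(st)-{\rm Li}_3(-st)}{2}-\frac14\,\ln\frac{1+st}{1-st}\;\ln^2\frac st\;,
\end{gathered}
\ee
and $i\,P_{8,40}\in\cZ_{13}$.

We add one conditional consequence. The algebra $\cZ=\sum_q\cZ_q$ contains all
multiple zeta values and alternating Euler sums. The standard period conjecture
implies that $\cZ\cap i\cZ=\{0\}$. For odd $k$ and $k+l\geq5$ the number
$\Pi_{k,l}$ is positive and lies in $i\cZ$. Under that conjecture, none of these
infinitely many $\phi^4$ periods is a rational combination of multiple zeta
values or alternating sums.

\section{Conclusions}

We have shown that conformal triangles evaluate a wider class of multi-loop
diagrams than the zig-zag series. The trace formula (\ref{trace}) gives the
zig-zag periods with independent indices, and the $\phi^4$ periods
$\Pi_{k,l}$ for all $k+l\geq4$. For $k+l\geq5$ the latter are given by
(\ref{double}) and are multiple polylogarithms of pure weight at fourth roots
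of unity.

Section~\ref{sec:poly} is a finite procedure for expanding each $\Pi_{k,l}$ in
such polylogarithms. We have not carried out the reduction of (\ref{P840}) to a
basis, which is a task for computer algebra. Its result would test the coaction
conjecture of \cite{PS} at fourth roots of unity. It would also be interesting
to find further $\phi^4$ blocks whose eigenvalues separate in $z$ and $w$,
especially blocks with $\delta=1$, which can be inserted into the zig-zag
itself.

\end{document}
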